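\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}

\title{Endomorphisms of hypersurfaces and B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note gives an elementary proof of a theorem of Beauville \cite{B}:

\begin{theorem}
Let $X\subset\PP^{n+1}$ be a smooth complex hypersurface of degree $d$.
If $n\ge2$ and $d\ge3$, every surjective morphism $X\to X$ has degree $1$.
\end{theorem}

For $n\ge3$, the original proof combines an inequality between top Chern
classes, due to Amerik, Rovinsky and Van de Ven \cite{ARV}, with a residue
computation of $c_n(\Omega^1_X(2))$. Two later proofs for $n\ge3$ also
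cover quadrics, which were first treated in \cite{PS}. Kawakami and Totaro
\cite{KT} use traces of differential forms to show that an endomorphism of
degree $>1$ forces Bott vanishing, and then check that this vanishing
fails. Matsumura and Zhong \cite{MZ} show that it forces $T_X$ to be
pseudo-effective, which for $d\ge3$ contradicts \cite{HLS}.

In Section 1 we pull back a pencil of hyperplane sections, write down
equations for the singular points of its members, and observe that they
have more isolated solutions than B\'ezout's theorem allows. This needs no
Chern classes, and no result on the cohomology or the positivity of $T_X$
or $\Omega^p_X$. Section 2 supplies the short reduction needed for
surfaces.

The idea of counting the zeros of a pull-back in two ways comes from
\cite{ARV}, and we pass to iterates as in \cite{B}. That one may ignore
what happens along the ramification locus was already exploited by
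Sheppard \cite{S}, who extended the inequality of \cite{ARV} by means of
excess intersection theory. Section 2 is a shortened form of arguments in
\cite[\S2]{B}. Our contribution is Proposition 1 and its proof.

\section{Tangent hyperplanes}

We work over $\mathbf C$. Endomorphisms are assumed surjective, and $H$
denotes the class of a hyperplane section in $\Pic(X)$. We use two
classical theorems in the following form.

\medskip\noindent
\emph{Bertini} \cite[III.10.9]{H}: on a smooth projective variety of
dimension $n$, $n$ general members of a base point free linear system meet
transversally, and their intersection avoids a given proper closed subset.

\medskip\noindent
\emph{B\'ezout}: the intersection of a projective variety $W\subset\PP^N$
with any linear subspace has at most $\deg W$ isolated points. (Indeed, by
\cite[I.7.7]{H}, cutting a closed set with a hyperplane never increases
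the sum of the degrees of its irreducible components.)

\begin{proposition}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\ge2$, with
$n\ge1$. If $f$ is an endomorphism of $X$ with $f^*H=mH$, $m\ge1$, then
\[
  m^n(d-1)^n\ \le\ (n+1)\,(m+d-2)^n .
\]
\end{proposition}

\begin{proof}
Let $P=0$ be the equation of $X$. Every section of $\OO_X(m)$ is the
restriction of a form of degree $m$, so $f=(F_0:\dots:F_{n+1})$, where the
$F_i$ are forms of degree $m$ with no common zero on $X$. Let $U\subset X$
be the dense Zariski open set where the differential of $f$ is invertible.

For $x\in X$, let $g(x)\in\check\PP^{n+1}$ be the hyperplane tangent to
$X$ at $f(x)$. The map $g$ is given by the forms
$(\partial_iP)(F_0,\dots,F_{n+1})$, which have degree $m(d-1)$ and no
common zero on $X$. Let $\ell\subset\check\PP^{n+1}$ be a general line,
that is, the intersection of $n$ general hyperplanes. By Bertini's
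theorem, $g^{-1}(\ell)$ consists of $d\,m^n(d-1)^n$ distinct points, all
in $U$.

For $a=(a_0:\dots:a_{n+1})\in\ell$, put $F_a=\sum a_iF_i$. Let $Z$ be the
set of pairs $(x,a)\in X\times\ell$ such that
\begin{equation}\label{minors}
  \partial_iP(x)\,\partial_jF_a(x)-\partial_jP(x)\,\partial_iF_a(x)=0
  \qquad\text{for all } i,j .
\end{equation}
These equations say that $\nabla F_a(x)$ is a multiple of $\nabla P(x)$,
which implies $F_a(x)=0$ by Euler's identity. So they hold exactly when
$F_a|_X$ vanishes to order $\ge2$ at $x$. If $x\in U$, then $f$ is a local
isomorphism at $x$, and this happens if and only if the hyperplane $a$ is
tangent to $X$ at $f(x)$, that is, $a=g(x)$. Thus the open subset
$Z\cap(U\times\ell)$ of $Z$ is in bijection with $g^{-1}(\ell)$, and
\emph{$Z$ has at least $d\,m^n(d-1)^n$ isolated points}.

The equations \eqref{minors} have degree $e=m+d-2$ in $x$ and degree $1$
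in $a$. So if we embed $X\times\ell$ in a projective space by the forms of
bidegree $(e,1)$, then $Z$ becomes a linear section. Writing $t$ for the
class of a point of $\ell$, the degree of the embedded variety is
\[
  (eH+t)^{n+1}=(n+1)\,d\,e^n .
\]
By B\'ezout's theorem, \emph{$Z$ has at most $(n+1)\,d\,e^n$ isolated
points}.
\end{proof}

\begin{proof}[Proof of the Theorem]
Suppose that $f$ is an endomorphism of $X$ of degree $>1$. Then $f^*H=mH$
for some integer $m\ge0$. For $n\ge3$ this holds because
$\Pic(X)=\mathbf ZH$, by the Lefschetz theorem \cite[\S3.1]{L}; for $n=2$
it follows from Proposition 2 below. As $\deg f=m^n$, we have $m\ge2$.
Proposition 1, applied to the iterate $f^k$, gives
\[
  (d-1)^n\le(n+1)\Bigl(1+\frac{d-2}{m^k}\Bigr)^{n}.
\]
Letting $k\to\infty$ we find $(d-1)^n\le n+1$. But $(d-1)^n\ge2^n>n+1$.
\end{proof}

\begin{remark}
The bound $(d-1)^n\le n+1$ is attained by plane cubics, which do have
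endomorphisms with $f^*H=mH$ and $m\ge2$: take multiplication by $2$, with
a flex as origin. The bound gives no information on quadrics.
\end{remark}

\section{Surfaces}

A surface in $\PP^3$ can have Picard number $>1$, so the relation
$f^*H=mH$ requires an argument.

\begin{proposition}
Let $f$ be an endomorphism of a smooth surface $X\subset\PP^3$ of degree
$d$.

\emph{a)} If $d\ge4$, then $\deg f=1$.

\emph{b)} If $d=3$, then $f^*H=mH$ for some integer $m\ge1$.
\end{proposition}

\begin{proof}
a) Pull-back of $2$-forms is an injective endomorphism of $H^0(X,K_X)$,
hence a surjective one. So all holomorphic $2$-forms vanish at any
critical point of $f$. Since $K_X=(d-4)H$ is base point free, there is no
critical point, and $f$ is a covering. But $X$ is simply connected, by the
Lefschetz theorem \cite[\S3.1]{L}.

b) Recall that $\Pic(X)\cong\mathbf Z^7$ is generated by the lines of $X$,
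that these have square $-1$, and that the intersection form is
non-degenerate \cite[V.4.8, V.4.9]{H}. Put $\delta=\deg f$. On $\Pic(X)$
we have $f_*f^*=\delta$, hence also $f^*f_*=\delta$. For a line
$E\subset X$ this gives
\[
  (f_*E)^2=E\cdot f^*f_*E=-\delta .
\]
Therefore $f_*E=mC$, where $m$ is a positive integer and $C=f(E)$ is an
irreducible curve with $C^2<0$. The adjunction formula
$C^2=2p_a(C)-2+H\cdot C$ forces $C^2=-1$ and $H\cdot C=1$. It follows that
$m=\sqrt\delta$ does not depend on $E$, and that
$f^*H\cdot E=H\cdot f_*E=m$. So $f^*H-mH$ is orthogonal to every line,
hence is zero.
\end{proof}

\begin{thebibliography}{ARV}

\bibitem[ARV]{ARV} E. Amerik, M. Rovinsky, A. Van de Ven:
\emph{A boundedness theorem for morphisms between threefolds}.
Ann. Inst. Fourier \textbf{49} (1999), 405--415.

\bibitem[B]{B} A. Beauville:
\emph{Endomorphisms of hypersurfaces and other manifolds}.
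Internat. Math. Res. Notices (2001), no.~1, 53--58; arXiv:math/0008205.

\bibitem[H]{H} R. Hartshorne:
\emph{Algebraic Geometry}. Graduate Texts in Math. \textbf{52},
Springer (1977).

\bibitem[HLS]{HLS} A. H\"oring, J. Liu, F. Shao:
\emph{Examples of Fano manifolds with non-pseudoeffective tangent bundle}.
J. London Math. Soc. \textbf{106} (2022), 27--59.

\bibitem[KT]{KT} T. Kawakami, B. Totaro:
\emph{Endomorphisms of varieties and Bott vanishing}. arXiv:2302.11921.

\bibitem[L]{L} R. Lazarsfeld:
\emph{Positivity in Algebraic Geometry I}. Springer (2004).

\bibitem[MZ]{MZ} S. Matsumura, G. Zhong:
\emph{Positivity of compact K\"ahler varieties admitting an int-amplified
endomorphism}. arXiv:2609.09869.

\bibitem[PS]{PS} K. Paranjape, V. Srinivas:
\emph{Self maps of homogeneous spaces}.
Invent. math. \textbf{98} (1989), 425--444.

\bibitem[S]{S} D. Sheppard:
\emph{Towards characterizing morphisms between high dimensional
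hypersurfaces}. arXiv:math/0302005.

\end{thebibliography}
\end{document}
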